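\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gft}{\mathtt{GFT}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Gains-from-Trade in Matching Markets by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about two-sided markets is how much of the first-best gains-from-trade (GFT) a simple truthful mechanism can secure. Babaioff, Rubinstein, Tan, and Wang (2026) proved that a fair coin flip between the generalized sellers-offering and buyers-offering mechanisms secures a $1/3.15$ fraction in every downward-closed matching market.

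We give a short, self-contained proof of their theorem, with $4\ln 2<2.78$ in place of $3.15$. It cuts each agent's interval of winning quantiles in half and then deletes agents at random. It builds no auxiliary auction and makes no reduction to bilateral trade. With one extra calculation, it also recovers the tight constant $e$ of Bei, Wu, and Zhou (2026).
\end{abstract}

\section{Introduction}

When buyers and sellers hold private information, some beneficial trades must be lost. Myerson and Satterthwaite~\cite{MS83} showed that incentive compatibility, individual rationality, and budget balance rule out full efficiency already for one buyer and one seller. One therefore looks for simple mechanisms that keep a constant fraction of the first-best gains-from-trade (GFT).

\paragraph{Gains-from-trade in matching markets.}
For markets with many agents, Brustle, Cai, Wu, and Zhao~\cite{BCWZ17} proposed to randomize between the Generalized Sellers-Offering Mechanism (GSOM) and the Generalized Buyers-Offering Mechanism (GBOM). Three lines of work compare this mechanism with the first-best.
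\begin{itemize}
\item \textbf{Bilateral trade:} Deng, Mao, Sivan, and Wang~\cite{DMSW22} proved the first constant guarantee for a single edge. It was raised to $1/3.15$ in~\cite{Fei22} (see also~\cite{HW25}) and to $1/\pi$ in~\cite{Jo26}.
\item \textbf{Lifting a bilateral bound:} Babaioff, Rubinstein, Tan, and Wang~\cite{BRTW26} carried $1/3.15$ over to matching markets, answering a question of~\cite{CGMZ21}. They give each first-best edge a bilateral instance with a capped seller distribution. They then combine bilateral pricing rules into a ``Meta-Auction,'' whose truthfulness rests on a cap-monotonicity property. Liu, Qin, and Wang~\cite{LQW26} developed this into a general reduction.
\item \textbf{The tight constant:} Bei, Wu, and Zhou~\cite{BWZ26} showed that the exact guarantee in matching markets is $1/e$. Theirs is the most direct earlier proof that we know. For each edge, it randomly contracts the planar region of quantiles in which the first-best selects that edge. It evaluates posted prices on the contracted region by an integral identity, and assembles the prices of different edges into truthful auctions.
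\end{itemize}
These analyses of matching markets solve a pricing problem on every edge and then check that the solutions fit together. We ask:
\begin{quote}
\emph{Can the first-best be compared with GSOM and GBOM directly, without designing any other mechanism?}
\end{quote}

\subsection{Our Results}

We show that it can, and obtain a short proof of the main theorem of~\cite{BRTW26}.

\begin{theorem}\label{thm:main}
In a single-dimensional matching market with independent types and a downward-closed family of feasible matchings, run GSOM or GBOM with probability $1/2$ each.
\begin{enumerate}
\item The expected GFT is at least $1/(4\ln2)>1/3.15$ times the first-best expected GFT.
\item The mechanism is dominant-strategy incentive-compatible (DSIC), ex-post individually rational (IR), and ex-ante weakly budget-balanced (WBB).
\item With different payments, the same allocation rule is Bayesian incentive-compatible (BIC), ex-post IR, and ex-post WBB.
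\end{enumerate}
\end{theorem}

Our contribution is the proof of part~1, which takes about a page (Sections~\ref{sec:thin} and~\ref{sec:halve}). Parts~2 and~3, and the standard facts about ironing that we use, are proved in the appendices, so no outside result is needed. The distributions may be irregular, have atoms, or have infinite means.

\subsection{Technical Overview}

Consider first smooth regular distributions. Let $v(p)$ be a buyer's value at quantile $p$ and $c(q)$ a seller's cost at quantile $q$, where small quantiles mean high values and low costs. The virtual value is $\varphi(p)=(p\,v(p))'$ and the virtual cost is $\psi(q)=(q\,c(q))'$. GSOM picks a maximum-weight matching for the edge weights $\varphi-c$, and GBOM does so for $v-\psi$. Call the expected optima $\Pi_S$ and $\Pi_B$.

\paragraph{Halving.}
By the fundamental theorem of calculus, $v(p)=\frac12v(p/2)+\int_{1/2}^1\varphi(\alpha p)\dif\alpha$, and likewise for $c$. Subtracting gives
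\begin{equation}\label{eq:overview}
v(p)-c(q)=\int_{1/2}^1\Big(\underbrace{\varphi(\alpha p)-c(q/2)}_{\text{a GSOM weight}}\;+\;\underbrace{v(p/2)-\psi(\alpha q)}_{\text{a GBOM weight}}\Big)\dif\alpha .
\end{equation}

\paragraph{Thinning.}
The weights on the right belong to a better market, in which one side's quantiles are multiplied by $\alpha$ and the other side's by $1/2$. The real market contains a random part of the better one, and each edge lies in that part with probability $\alpha/2$. So the better market's expected optimum is at most $2/\alpha$ times the real one. Summing~\eqref{eq:overview} over the first-best matching now bounds the first-best by
\[
\int_{1/2}^1\frac2\alpha\,(\Pi_S+\Pi_B)\dif\alpha=4\ln2\cdot\frac{\Pi_S+\Pi_B}{2}.
\]

For general distributions the virtual values must be ironed, and~\eqref{eq:overview} can fail at individual quantiles. It still holds as an inequality once each agent's terms are integrated over her own winning quantiles, and that is enough.

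\subsection{Related Work}

\paragraph{Rescaling quantiles.}
Multiplying a quantile by a constant is the central device of~\cite{DMSW22,Fei22}, and the factor $2$ appears in the geometric $1/4$-approximation of Hartline and Wang~\cite{HW25}. Both sides are rescaled in~\cite{BLWZ26,BWZ26}. The closest relative of our halving step is the identity of Bei, Wu, and Zhou~\cite{BWZ26}, which also recovers each side's contribution as a mixture of values and prices at rescaled quantiles. We replace that identity by a cut at the midpoint. We also apply it once per agent to virtual values, which removes the edge regions and the assembly of auctions.

\paragraph{Second-best guarantees.}
The second-best GFT is at least half of the first-best in bilateral trade~\cite{LQRW26}, in matching markets~\cite{BLWZ26,LQW26}, and in additive multi-dimensional markets~\cite{BCWWX26}. The last result, by Bergemann, Cai, Wang, Wu, and Xu, also argues directly about virtual surplus. It combines linear programming duality and Markov chains on finite type spaces with a thinning argument. Our Lemma~\ref{lem:thin} is the quantile form of their thinning argument.

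\section{Preliminaries}\label{sec:prelim}

\paragraph{Matching market.}
There are finitely many buyers $i$ with values $v_i\ge0$ and sellers $j$ with costs $c_j\ge0$, drawn independently from known distributions. As in~\cite{BRTW26}, optimal posted prices are assumed to exist: $\sup_p\,(p-c)\Pr[v_i\ge p]$ is attained for every $c\ge0$. The feasible outcomes form a nonempty family $\cF$ of buyer--seller matchings that is closed under deleting edges. We discard agents who appear in no feasible matching.

To treat both sides at once, give each agent $k$ the \emph{signed type} $z_k$, equal to $v_k$ for a buyer and $-c_k$ for a seller. Let
\[
Q_k(q)=\sup\{x:\Pr[z_k\ge x]\ge q\},\qquad q\in(0,1).
\]
Then $Q_k$ is nonincreasing, and we may take $z_k=Q_k(q_k)$ for independent uniform \emph{quantiles} $q_k$. The first-best is
\[
\gft^*=\E\Big[\max_{M\in\cF}\sum_{(i,j)\in M}(z_i+z_j)\Big].
\]

\paragraph{Mechanism notation.}
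Reports and payments are signed too, so a seller's payment is minus the amount she receives. An agent's utility is $z_k\cdot\mathbf 1[k\text{ is matched}]$ minus her payment. DSIC means that truthful reporting is optimal whatever the others report. BIC means that it is optimal in expectation when the others are truthful. Ex-post IR means that a truthful agent never has negative utility. WBB means that the buyers pay at least what the sellers receive, either in expectation (ex-ante) or at every profile (ex-post).

\paragraph{Maximum-weight matchings.}
Given agent weights $w_k\in[-\infty,\infty)$, let $M(w)$ maximize $\sum_{(i,j)\in M}(w_i+w_j)$ over $\cF$, with ties broken by a fixed order. By downward closure, every edge of $M(w)$ has nonnegative weight. The first-best matching is $M^*=M(z)$. The next fact is standard and is also used in~\cite{BRTW26}.

\begin{lemma}\label{lem:threshold}
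Fix all weights except $w_k$. The set of $w_k$ for which $M(w)$ matches $k$ is empty or has the form $[a,\infty)$ or $(a,\infty)$ with $a\in\R$. On this set, $M(w)$ is constant.
\end{lemma}
\begin{proof}
Raising $w_k$ adds the same amount to all matchings that cover $k$ and nothing to the rest. So the best matching in each of these two classes does not depend on $w_k$. If the first exists and has finite weight, it overtakes the second at a single point $a$. Otherwise $k$ is never matched.
\end{proof}

\paragraph{Ironed virtual values.}
Let $\varphi_k:\R\to[-\infty,\infty)$ be Myerson's ironed virtual value function~\cite{Mye81} for $z_k$. For a seller, it is minus the ironed virtual cost. In quantile space, $\Phi_k=\varphi_k\circ Q_k$ is the slope of the concave hull of the revenue curve $qQ_k(q)$. We use three standard properties, which Appendix~\ref{app:iron} verifies for arbitrary distributions.

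\begin{lemma}[Ironing]\label{lem:iron}
For every agent (we omit the index):
\begin{enumerate}
\item[(a)] $\varphi$ is nondecreasing, $\varphi(x)\le x$ for all $x$, and $\Phi$ is finite on $(0,1)$.
\item[(b)] If $\E[z^+]<\infty$, then $tQ(t)\le\int_0^t\Phi(q)\dif q$ for all $t\in(0,1)$.
\item[(c)] If $A=\{\varphi\ge a\}$ or $A=\{\varphi>a\}$ with $a\in\R$, and $\Pr[z\in A]>0$, then $\E[\varphi(z)\mid z\in A]\le\inf A$.
\end{enumerate}
\end{lemma}
Property (b) says that the revenue curve lies below its hull. Property (c) is needed only for payments.

\paragraph{The two mechanisms.}
As in~\cite{BCWZ17} and~\cite[Appendix~A]{BRTW26}, on reports $z$:
\begin{itemize}
\item \textbf{GSOM} selects $M(w)$ with $w_i=\varphi_i(z_i)$ for buyers and $w_j=z_j$ for sellers.
\item \textbf{GBOM} selects $M(w)$ with $w_i=z_i$ for buyers and $w_j=\varphi_j(z_j)$ for sellers.
\end{itemize}
A matched agent $k$ pays her \emph{threshold} $\theta_k$, the infimum of the signed reports with which she would be matched. Unmatched agents pay nothing.

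\section{Virtual Surplus Approximating the First-Best GFT}

The expected weights of the matchings chosen by GSOM and GBOM are
\[
\Pi_S=\E\Big[\max_{M\in\cF}\sum_{(i,j)\in M}\big(\Phi_i(q_i)+Q_j(q_j)\big)\Big],\qquad
\Pi_B=\E\Big[\max_{M\in\cF}\sum_{(i,j)\in M}\big(Q_i(q_i)+\Phi_j(q_j)\big)\Big].
\]
Since $\Phi_k\le Q_k$, the expected GFT of GSOM is at least $\Pi_S$ and that of GBOM is at least $\Pi_B$. Part~1 of Theorem~\ref{thm:main} therefore follows from the next bound.

\begin{theorem}[GFT Approximation via Virtual Surplus]\label{thm:surplus}
$\gft^*\le 2\ln2\cdot(\Pi_S+\Pi_B)$.
\end{theorem}

\begin{remark}
The guarantee in~\cite{BRTW26} is stated for any rule that maximizes the offering side's expected profit subject to BIC and IR for the other side. Theorem~\ref{thm:surplus} covers all such rules. By Lemmas~\ref{lem:threshold} and~\ref{lem:iron}(c), the buyers' payments minus the sellers' costs in the GSOM above have expectation at least $\Pi_S$. Any profit maximizer earns at least as much, and by the buyers' IR its expected GFT is at least its expected profit. The same holds for GBOM.
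\end{remark}

\paragraph{Proof roadmap.}
Section~\ref{sec:thin} bounds the effect of rescaling quantiles. Section~\ref{sec:halve} proves an inequality for one agent and sums it to get Theorem~\ref{thm:surplus}. Neither section involves incentives.

\section{Thinning the Market}\label{sec:thin}

\begin{lemma}[Thinning; cf.~\cite{BCWWX26}]\label{lem:thin}
For any measurable functions $f_k:(0,1)\to\R$ and any $\alpha,\beta\in(0,1]$,
\[
\E\Big[\max_{M\in\cF}\sum_{(i,j)\in M}\big(f_i(\alpha q_i)+f_j(\beta q_j)\big)\Big]
\le\frac1{\alpha\beta}\,
\E\Big[\max_{M\in\cF}\sum_{(i,j)\in M}\big(f_i(q_i)+f_j(q_j)\big)\Big].
\]
\end{lemma}
\begin{proof}
Let $s_k=\alpha$ for buyers and $s_k=\beta$ for sellers. Independently \emph{keep} each agent $k$ with probability $s_k$. Set $q'_k=s_kq_k$ if she is kept, and otherwise draw $q'_k$ uniformly from $(s_k,1)$. The $q'_k$ are again independent and uniform on $(0,1)$.

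Take an optimal matching for the weights $f_k(s_kq_k)$, and retain the edges whose endpoints are both kept. The result is feasible, and its edges have the same weights under $f_k(q'_k)$. Given $q$, each edge is retained with probability $\alpha\beta$. So the expected optimum for the weights $f_k(q'_k)$ is at least $\alpha\beta$ times the left-hand side.
\end{proof}

\section{Proof of the Main Result via Halving}\label{sec:halve}

If some buyer $i$ has infinite mean, then any feasible edge $(i,j)$ gives $\Pi_B\ge\E[(z_i+\Phi_j(q_j))^+]=\infty$, and Theorem~\ref{thm:surplus} is trivial. So assume $\E[z_k^+]<\infty$ for all $k$. Each term of agent $k$ below is then at most the integrable variable $Q_k(q_k/2)^+$, which lets us exchange sums and integrals.

Let $x_k$ be the indicator that agent $k$ is matched in $M^*$.

\begin{lemma}[Halving]\label{lem:halve}
For every agent $k$,
\[
\E\big[x_kQ_k(q_k)\big]\le\int_{1/2}^1\E\big[x_k\big(Q_k(q_k/2)+\Phi_k(\alpha q_k)\big)\big]\dif\alpha .
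\]
\end{lemma}
\begin{proof}
Fix the other agents' quantiles. By Lemma~\ref{lem:threshold}, there is a $\tau\in[0,1]$ such that $x_k=1$ for $q_k<\tau$ and $x_k=0$ for $q_k>\tau$. If $\tau=0$, both sides vanish. Otherwise, cut $(0,\tau)$ at its midpoint:
\begin{align*}
\int_0^{\tau/2}Q_k(q)\dif q&=\frac12\int_0^\tau Q_k(q/2)\dif q,\\
\int_{\tau/2}^{\tau}Q_k(q)\dif q&=\int_{1/2}^1\tau\,Q_k(\alpha\tau)\dif\alpha\le\int_{1/2}^1\int_0^\tau\Phi_k(\alpha q)\dif q\dif\alpha .
\end{align*}
The equalities are changes of variable, and the inequality is Lemma~\ref{lem:iron}(b) at $t=\alpha\tau$. Add the two lines and average over the other quantiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Sum Lemma~\ref{lem:halve} over all agents. The left sides add up to $\gft^*$. On the right, pair the $\Phi$-term of each matched agent with the $Q$-term of her partner:
\[
\gft^*\le\int_{1/2}^1\E\Big[\sum_{(i,j)\in M^*}\big(\Phi_i(\alpha q_i)+Q_j(q_j/2)\big)+\sum_{(i,j)\in M^*}\big(Q_i(q_i/2)+\Phi_j(\alpha q_j)\big)\Big]\dif\alpha .
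\]
Since $M^*\in\cF$, Lemma~\ref{lem:thin} bounds the expectation of the first sum by $\frac2\alpha\Pi_S$ and that of the second by $\frac2\alpha\Pi_B$. Finally, $\int_{1/2}^1\frac2\alpha\dif\alpha=2\ln2$.
\end{proof}

\section{Generalization to the Tight Constant}

This section is not needed for Theorem~\ref{thm:main}. We show that the same argument, run with the scales and weights found by Bei, Wu, and Zhou, yields their bound.

\begin{theorem}[\cite{BWZ26}]
$\gft^*\le\frac e2(\Pi_S+\Pi_B)$.
\end{theorem}
\begin{proof}
In the proof of Lemma~\ref{lem:halve}, let
\[
G(h)=\int_0^\tau Q_k(e^{-h}q)\dif q=e^h\int_0^{e^{-h}\tau}Q_k(q)\dif q .
\]
The function $Q_k$ is bounded below on $(0,\tau)$ by Lemma~\ref{lem:threshold}, so it is integrable there. Hence $G$ is absolutely continuous on $[0,1]$, with $G'(h)=G(h)-\tau Q_k(e^{-h}\tau)$ almost everywhere. Integrating the derivative of $(h-1)G(h)$ gives
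\[
G(0)=\int_0^1\big(hG(h)+(1-h)\,\tau Q_k(e^{-h}\tau)\big)\dif h .
\]
By Lemma~\ref{lem:iron}(b), it follows that
\[
\E[x_kQ_k(q_k)]\le\int_0^1\E\big[x_k\big(h\,Q_k(e^{-h}q_k)+(1-h)\,\Phi_k(e^{-h}q_k)\big)\big]\dif h .
\]
Substitute $1-h$ for $h$ when $k$ is a seller, sum over agents, and pair terms as before. Lemma~\ref{lem:thin} with $\alpha=e^{-h}$ and $\beta=e^{h-1}$ gives $\gft^*\le e\int_0^1\big((1-h)\Pi_S+h\Pi_B\big)\dif h$.
\end{proof}

\appendix

\section{Payments in GSOM and GBOM}

Part~2 of Theorem~\ref{thm:main} is due to~\cite{BCWZ17}, and the averaged payments used for part~3 are those of~\cite{BRTW26}. One argument gives both parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
We treat GSOM. Exchanging the two sides gives the proof for GBOM, and the coin flip preserves every property.

\emph{DSIC and IR.} An agent's weight is nondecreasing in her signed report. By Lemma~\ref{lem:threshold}, she is matched when she reports above $\theta_k$ and unmatched when she reports below it. As $\theta_k$ does not depend on her report, truthful reporting earns $(z_k-\theta_k)^+$ and no report earns more.

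\emph{The BIC variant.} Suppose $(i,j)$ is selected, and hold fixed the reports $z_{-i}$ of everyone but buyer $i$. By Lemma~\ref{lem:threshold}, her winning reports form a set $A=\{\varphi_i\ge a\}$ or $A=\{\varphi_i>a\}$, and her partner is $j$ throughout $A$. She pays $\theta_i=\inf A$. For every $z_i\in A$, the seller's threshold satisfies
\begin{equation}\label{eq:sandwich}
-\varphi_i(z_i)\le\theta_j\le z_j .
\end{equation}
The upper bound holds because $j$ wins with $z_j$. The lower bound holds because every winning report of $j$ matches her to $i$ (Lemma~\ref{lem:threshold} again), and selected edges have nonnegative weight.

The variant keeps the buyers' payments and replaces $\theta_j$ by its average over the partner's winning types:
\[
\bar\theta_j=\E_{z_i}[\theta_j\mid z_i\in A].
\]
By~\eqref{eq:sandwich} and Lemma~\ref{lem:iron}(c),
\begin{equation}\label{eq:avg}
-\theta_i\le\bar\theta_j\le z_j .
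\end{equation}
If $A$ has probability zero, set $\bar\theta_j=z_j$. Then~\eqref{eq:avg} still holds, since $x\ge\varphi_i(x)\ge-z_j$ for all $x\in A$. The left inequality in~\eqref{eq:avg} is ex-post WBB on each edge, and the right one is ex-post IR for the seller.

\emph{BIC and ex-ante WBB.} For every edge $(i,j)$ and all reports $z_{-i}$, averaging does not change the expectation over $z_i$ of what $j$ pays on that edge. Summing over $i$, seller $j$ has the same expected payment in both versions, whatever she reports. So the variant is BIC because GSOM is DSIC, and GSOM is ex-ante WBB because the variant is ex-post WBB.
\end{proof}

\section{Ironing for Arbitrary Distributions}\label{app:iron}

We verify Lemma~\ref{lem:iron} without densities, using the familiar description of the ironed virtual value as the inverse of the monopoly price.

Let $\sigma(x)=\Pr[z\ge x]$ and $\pi(a)=\sup_x\,(x-a)\sigma(x)$ for $a\in\R$. The objective is upper semicontinuous on $[a,\infty)$, and the supremum is attained there. For a seller, this is because $\sigma$ vanishes above $0$. For a buyer it is our assumption when $a\ge0$, and when $a<0$ it suffices to search below an optimal price for $a=0$. Let $r(a)$ be the smallest maximizer in $[a,\infty)$. Raising $a$ lowers the objective at least as much at low prices as at high prices, so $r$ is nondecreasing. Define
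\[
\varphi(x)=\sup\{a:r(a)\le x\},\qquad\sup\varnothing=-\infty .
\]
Since $\pi$ is the conjugate of the revenue curve, $\varphi\circ Q$ agrees almost everywhere with the slope of that curve's concave hull. The formula also fixes $\varphi$ outside the support.

\begin{proof}[Proof of Lemma~\ref{lem:iron}]
The function $\pi$ is finite, convex, nonincreasing, and nonnegative, and it has subgradient $-\sigma(r(a))$ at $a$. Therefore
\begin{equation}\label{eq:envelope}
\E[(\varphi(z)-a)^+]=\int_a^\infty\Pr[r(u)\le z]\dif u=\pi(a)-\pi(\infty)\le\pi(a).
\end{equation}

(a) Monotonicity is clear, and $r(a)\ge a$ gives $\varphi(x)\le x$. Given $t\in(0,1)$, choose $x$ with $\sigma(x)>t$. As $a\to-\infty$, $\pi(a)\ge(x-a)\sigma(x)$ grows at a rate above $t$, so $\sigma(r(a))\ge t$ for some $a$. Then $r(a)\le Q(t)$, and hence $\Phi(t)\ge a$.

(b) Here $\pi(a)\le\E[(z-a)^+]$ tends to $0$, so $\pi(\infty)=0$. Take $a=\Phi(t)\le Q(t)$. Since $\sigma(Q(t))\ge t$ and $\Phi$ is nonincreasing, \eqref{eq:envelope} gives
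\[
t\,(Q(t)-a)\le\pi(a)=\int_0^t(\Phi(q)-a)\dif q .
\]

(c) We have $\{\varphi\ge a\}=\bigcap_{u<a}[r(u),\infty)$ and $\{\varphi>a\}=\bigcup_{u>a}[r(u),\infty)$. Let $u\to a$ from the corresponding side in $\pi(u)=(r(u)-u)\,\sigma(r(u))$. Together with~\eqref{eq:envelope}, this gives
\[
(\inf A-a)\Pr[z\in A]=\pi(a)\ge\E\big[(\varphi(z)-a)\,\mathbf 1[z\in A]\big].\qedhere
\]
\end{proof}

\end{document}
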